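# On linear asphericalization for manifolds of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract :** We show that a closed Riemannian manifold of bounded geometry is cobordant to an aspherical manifold, by a smooth cobordism of bounded geometry whose volume is linear in that of the manifold. We also show that a filling of an aspherical manifold can be made aspherical at a linear cost in volume.

## 0. Introduction

Gromov conjectured that a null-cobordant manifold of bounded geometry bounds a manifold of bounded geometry and comparable volume [G2]. Every closed manifold is cobordant to an aspherical one, by hyperbolization [G1], [DJ], so one can ask whether this first step can be carried out at linear cost. In connection with Gromov's conjecture, Lim developed a quantitative asphericalization of PL manifolds and raised the problem of a smooth version [L, Section 6]. In this paper we solve the smooth problem in all dimensions.

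Let us fix the terminology. A complete Riemannian manifold has *$C$-bounded geometry* if its sectional curvatures lie in $[-C,C]$ and its injectivity radius is at least $1/C$. A compact manifold-with-boundary has $C$-bounded geometry if

1. its boundary has an isometric product collar of width $1/C$, and
2. the complete manifold obtained by attaching half-infinite cylinders has $C$-bounded geometry.

When $C=1$ we simply speak of *bounded geometry*. A space is *aspherical* if each component has contractible universal cover. A subspace is *incompressible* if each of its components is $\pi_1$-injective.

Our main result is the following.

**Theorem 0.1.** *For each $n\ge 1$ there is a constant $C$ with the following property. If $M$ is a closed Riemannian $n$-manifold of bounded geometry, then there is a compact Riemannian manifold $W$, with $\partial W=M\sqcup N$ and inducing the given metric on $M$, such that*

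1. *$W$ has $C$-bounded geometry and $\operatorname{vol}(W)\le C\operatorname{vol}(M)$.*
2. *$N$ is aspherical.*
3. *$M$ and $N$ are incompressible in $W$. If $M$ is aspherical, so is $W$.*
4. *There is a $C$-Lipschitz retraction $r:W\to M$ and a stable isomorphism $TW\cong r^*TM$ extending the obvious one over $M$.*

By 1, the end $N$ also has $C$-bounded geometry, and $\operatorname{vol}(N)\le C^2\operatorname{vol}(M)$. By 4, any orientation, spin structure or stable complex structure on $M$ extends over $W$, as does any map from $M$ to another space. Thus the theorem holds in each of the corresponding bordism theories, with one constant.

There is a companion statement for fillings.

**Theorem 0.2.** *For each $n\ge1$ there is a constant $C$ with the following property. If $W_0$ is a compact Riemannian $(n+1)$-manifold of bounded geometry with boundary $M$, then $M$ is isometric to the boundary of a compact Riemannian manifold $W$ such that*

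1. *$W$ has $C$-bounded geometry and $\operatorname{vol}(W)\le C\operatorname{vol}(W_0)$.*
2. *$M$ is incompressible in $W$. If $M$ is aspherical, so is $W$.*
3. *There is a $C$-Lipschitz map $r:W\to W_0$, equal to the identity on $M$, and a stable isomorphism $TW\cong r^*TW_0$ extending the obvious one over $M$.*

We consider Gromov's conjecture in the form which keeps the metric on the boundary.

**Conjecture $\mathrm{G}_n$ :** There is a constant $C$ such that every null-cobordant closed Riemannian $n$-manifold $M$ of bounded geometry is isometric to the boundary of a manifold of $C$-bounded geometry and volume at most $C\operatorname{vol}(M)$.

Here and in the corollaries one may work with either oriented or unoriented manifolds.

**Corollary 0.3.** *Conjecture $\mathrm G_n$ is equivalent to its special case in which $M$ is aspherical. It is also equivalent to the statement that, for aspherical $M$, the filling can in addition be taken aspherical with incompressible boundary.*

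Chambers, Dotterrer, Manin and Weinberger proved a polynomial filling bound, allowing the boundary metric to change. In the appendix to their paper, Manin and Weinberger improved it to an almost linear one [CDMW]. We obtain the same bound within the class of aspherical manifolds.

**Corollary 0.4.** *Given $n$ and $\epsilon>0$, there is a constant $C$ such that every null-cobordant closed aspherical $n$-manifold of bounded geometry and volume $V$ is diffeomorphic to the incompressible boundary of an aspherical manifold of bounded geometry and volume at most $CV^{1+\epsilon}$.*

We do not prove or disprove Conjecture $\mathrm G_n$ itself. Nor do we claim that the Riemannian metric on $N$ has nonpositive curvature.

Let us comment on earlier work. The underlying topological construction is Gromov's hyperbolization, in the fiber product form of Davis and Januszkiewicz [DJ]. They also showed that the hyperbolization of a smooth manifold is smooth and stably tangential. The relative version is due to Davis, Januszkiewicz and Weinberger [DJW], and negatively curved versions to Charney and Davis [CD] and Ontaneda [O]. These results are qualitative. Linear bounds on numbers of simplices, in the PL category, appear in the work of Lim and Weinberger [LW] and of Lim [L].

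Lim indicates two possible routes to a smooth statement. One could put metrics on the blocks and match them along all faces and corners. Or one could construct a PL cobordism and then smooth it with control on curvature and volume.

We now describe our proof, which takes neither route. The hyperbolization of a triangulated manifold $P$ is the solution set of an equation
$$\Pi(x)=f(y),\qquad (x,y)\in P\times X. \tag{0.1}$$
Here $f$ is a smooth map from a fixed compact manifold with corners to a simplex, and $\Pi$ folds $P$ onto that simplex. The map $\Pi$ is only Lipschitz. However, its one-sided derivatives agree along each cell, and $df$ supplies the missing directions. It follows that all nearby derivatives of (0.1) have a common approximate right inverse, with uniform bounds.

This property is preserved by averaging. We can therefore mollify $\Pi$ at a scale depending only on $n$, and the new solution set is a smooth manifold of bounded geometry. The same right inverse gives flows which show that its homotopy type has not changed. Where $\Pi$ is constant, with value a vertex, the solution set is an isometric copy of $P$. This is how we keep the boundary.

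Convexity conditions of this kind on the derivatives of a Lipschitz map go back to Clarke [Cl], and their use with mollification to Grove and Shiohama [GS]. They are related to Whitehead's transverse fields [W].

In Section 1 we regularize metrics and recall a triangulation theorem. In Section 2 we recall the hyperbolized simplex. In Section 3 we smooth the solution set of (0.1). In Section 4 we construct the two folding maps that we need. In Section 5 we deduce the theorems and their corollaries.

**Table of Contents :**

0. Introduction
1. Metrics and triangulations
2. The hyperbolized simplex
3. Smoothing of the fiber product
4. Manifolds with cylindrical ends : the folding maps
5. Proofs of Theorems 0.1–0.2 and Corollaries 0.3–0.4

## 1. Metrics and triangulations

In this section we replace the given metrics by ones with bounded curvature derivatives, and show that the original boundary metric can be restored afterwards.

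Throughout, a constant is *uniform* if it depends only on $n$. A complete metric is *regular* if its injectivity radius has a uniform positive lower bound and each covariant derivative of its curvature has a uniform bound (depending also on the order). We often use the following result [CGT, Theorem 4.7]: a two-sided curvature bound and a lower bound on the volumes of unit balls imply a lower bound on the injectivity radius.

We also use Abresch's smoothing theorem, as stated in [CFG, Theorem 1.12]. It assigns to a complete metric $g$ with $|\sec|\le 1$ a metric $S(g)$ such that

1. $\frac12 g\le S(g)\le 2g$ and $|\nabla^{g}-\nabla^{S(g)}|\le 1$,
2. all covariant derivatives of the curvature of $S(g)$ are uniformly bounded, and
3. $S(g)$ at a point depends only on $g$ in the ball of radius $1/4$ about that point, and every isometry of $g$ is an isometry of $S(g)$.

Let $(M,g)$ be closed, of bounded geometry. Call $g'$ a *regularization* of $g$ if $g'$ is regular, is uniformly bi-Lipschitz to $g$, and $|\nabla^g-\nabla^{g'}|$ is uniformly bounded. For example, $S(g)$ is a regularization.

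**Lemma 1.1.** *Let $W_0$ have bounded geometry and boundary $(M,g)$. Put $P=W_0\cup((-\infty,0]\times M)$. Then $P$ has a regular metric which is uniformly bi-Lipschitz to the given one and equals $dt^2+g'$ for $t\le -2$, where $g'$ is a regularization of $g$.*

*Proof.* Apply $S$ to $P$. For $t\le-1$ the result agrees with $S(dt^2+g)$, which is invariant under translations and reflections in $t$. Hence it has the form $\varphi\,dt^2+g'$, where $\varphi$ and $g'$ do not depend on $t$. The slices are totally geodesic for both metrics, so $g'$ is a regularization of $g$.

The Killing field $\partial_t$ and its first covariant derivative are uniformly bounded. The second derivative of a Killing field is a contraction of the field with the curvature tensor, so all higher derivatives are uniformly bounded too. Thus $\varphi=|\partial_t|^2$ takes values in $[\frac12,2]$ and has uniformly bounded derivatives. Now replace $\varphi$ by $1+\chi(t)(\varphi-1)$, where $\chi$ is a fixed cutoff which is $0$ for $t\le-2$ and $1$ for $t\ge-1$. ∎

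**Lemma 1.2.** *Let $g'$ be a regularization of $g$. Fix a smooth $\chi:\mathbb R\to[0,1]$ which is $0$ for $t\le 0$ and $1$ for $t\ge1$. Then*
$$k=dt^2+(1-\chi(t))\,g+\chi(t)\,g'$$
*has uniformly bounded geometry and is uniformly bi-Lipschitz to $dt^2+g$.*

*Proof.* Put $k_0=dt^2+g$ and $k_1=dt^2+g'$, and let $\nabla$ be the connection of $k_0$. The curvature tensor of any metric $k$, with all indices lowered, has the form $\mathcal L(k)+\mathcal Q(k)$. Here $\mathcal L$ is a linear differential operator of second order, and $\mathcal Q(k)$ is a contraction of $k^{-1}\otimes\nabla k\otimes\nabla k$.

For our $k$, and for $k_0$ and $k_1$, the term $\mathcal Q$ is uniformly bounded. Since $k_0$ and $k_1$ have uniformly bounded curvature, $\mathcal L(k_0)$ and $\mathcal L(k_1)$ are uniformly bounded. Finally, $\mathcal L(k)$ differs from $(1-\chi)\mathcal L(k_0)+\chi\mathcal L(k_1)$ by terms involving only $\chi'$, $\chi''$, $g'-g$ and $\nabla g'$. This bounds the curvature. The bi-Lipschitz statement is clear, and with [CGT] it bounds the injectivity radius. ∎

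We need the following theorem of Boissonnat, Dyer and Ghosh [BDG, Theorem 3], which rests on [DVW]. We give simplicial complexes the path metric in which every simplex is regular with unit edges.

**Theorem 1.3.** *Given $m$, $C$ and $\delta>0$, there is a $\Lambda$ such that every closed $m$-manifold $P$ of $C$-bounded geometry has a $\Lambda$-bi-Lipschitz triangulation $h:|K|\to P$ with simplices of diameter at most $\delta$. On a simplex whose vertices map to $p_0,\dots,p_k$, the point $x=h(\lambda_0,\dots,\lambda_k)$ is the Riemannian center of mass, i.e. the nearby solution of*
$$\sum_i\lambda_i\exp_x^{-1}(p_i)=0. \tag{1.1}$$

We apply this to regular metrics, with a small uniform $\delta<1/10$. There are two consequences.

(a) The derivative of the left side of (1.1) with respect to $x$ is close to $-I$. By the implicit function theorem, $h$ is smooth on each closed simplex, with uniformly bounded first and second derivatives.

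(b) On a simplex lying well inside a product region $(t_1,t_2)\times M$, the $t$-component of (1.1) reads $t(x)=\sum_i\lambda_i t(p_i)$. Thus $t\circ h$ is affine on such a simplex.

## 2. The hyperbolized simplex

In this section we recall the topological input. Put $d=n+1$. Let $\sigma$ be the standard $d$-simplex, with vertices $v_0,\dots,v_d$, and let $E$ be the $d$-dimensional vector space parallel to it. A *folding* of a simplicial complex is a simplicial map to $\sigma$ which is injective on each simplex.

The following is Gromov's construction, as worked out in [DJ, Sections 1 and 4].

**Theorem 2.1.** *There are a compact smooth $d$-manifold with corners $X$ and a smooth map $f:X\to\sigma$ such that*

1. *$f$ is transverse to every face of $\sigma$, and the preimage of the open faces of codimension $k$ is the codimension $k$ stratum of $X$.*
2. *Each vertex of $\sigma$ has exactly one preimage.*
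3. *$X$ is stably parallelizable.*
4. *For every finite complex $K$ with a folding $\pi$, the space*
$$H(K)=\{(x,y)\in|K|\times X:\pi(x)=f(y)\}$$
*is a finite piecewise Euclidean complex of nonpositive curvature. If $K_1\subset K$ is a subcomplex, then $H(K_1)$ is locally convex in $H(K)$.*

In particular, $H(K_1)$ is aspherical and incompressible in $H(K)$ [BH, Chapter II.4].

Fix $(X,f)$ once and for all. Enlarge $X$ to a Riemannian $d$-manifold without boundary, and extend $f$ to a smooth map into the affine span of $\sigma$. By 1, there is a compact neighborhood $X^+$ of $X$ such that $X^+\cap f^{-1}(\sigma)=X$. Put $y_d=f^{-1}(v_d)$. By 1 and 2, over a small ball about $v_d$ the map $f|_{X^+}$ is a diffeomorphism.

The next lemma is the observation behind [DJW]. We include its proof.

**Lemma 2.2.** *Let $H$ be a finite piecewise Euclidean complex of nonpositive curvature. Let $a_1,\dots,a_k$ be vertices with connected links $L_1,\dots,L_k$, and put $H^\circ=H-\{a_1,\dots,a_k\}$. Regard $L_i$ as a small sphere about $a_i$. Then each $L_i$ is incompressible in $H^\circ$. If all the $L_i$ are aspherical, so is $H^\circ$.*

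*Proof.* We may assume that $H$, and hence $H^\circ$, is connected. Let $\widetilde H^\circ$ be the universal cover of $H^\circ$. Each component of the preimage of a small punctured ball about $a_i$ is a punctured cone on a connected cover $\widetilde L$ of $L_i$. Adding the cone points gives a simply connected piecewise Euclidean complex $\overline H$ with finitely many shapes.

The link $\widetilde L$ of a new vertex is locally CAT(1). It has no closed geodesic of length less than $2\pi$, since such a geodesic would project to a closed local geodesic of the same length in the CAT(1) space $L_i$. Hence $\widetilde L$ is CAT(1), and $\overline H$ is CAT(0) [BH, Theorems II.5.2 and II.5.4].

If $b$ is a new vertex, then moving along geodesics issuing from $b$ retracts $\overline H-\{b\}$ onto the small sphere $\widetilde L$ about $b$. In particular, $\widetilde L$ is a retract of $\widetilde H^\circ$, and so is simply connected. This proves the first statement.

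If all the $L_i$ are aspherical, then all the $\widetilde L$ are contractible. Coning them off does not change the homotopy type, so $\widetilde H^\circ\simeq\overline H$ is contractible. ∎

## 3. Smoothing of the fiber product

In this section $P$ is a $d$-manifold with a regular metric. It need not be compact.

**Definition 3.1.** A map $\Pi:P\to\sigma$ is *admissible* if it has a uniform Lipschitz constant $L$, and there are a closed set $P_1\subset P$, a locally finite polyhedral complex $\mathcal C$ and a homeomorphism $h:|\mathcal C|\to P_1$ such that

1. $\Pi=v_d$ outside $P_1$.
2. Each cell of $\mathcal C$ is a unit simplex $\Delta$ or a prism $\Delta\times[0,1]$.
3. $h$ is uniformly bi-Lipschitz for the path metrics. It is smooth on each closed cell, with uniformly bounded first and second derivatives.
4. On a simplex, $\Pi\circ h$ is either a simplicial embedding $\pi$ or the constant $v_d$. On a prism it is either $(q,s)\mapsto\pi(q)$ or $(q,s)\mapsto(1-s)\pi(q)+sv_d$, where $\pi$ is a simplicial embedding whose image misses $v_d$.

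We use two features of condition 4. There are only finitely many *models* $(Q,p)$ for a closed cell $Q$ together with the map $p=\Pi\circ h|_Q$. Moreover, each open cell maps submersively onto an open face of $\sigma$.

Fix an admissible $\Pi$. Put $Y=P\times X^+$ and
$$G:Y\to E,\qquad G(x,y)=\Pi(x)-f(y),\qquad Z=G^{-1}(0).$$

**Lemma 3.2.** *There are a uniform $\eta>0$ and a smooth field of linear maps $R_z:E\to T_zY$, with $R$ and $\nabla R$ uniformly bounded, such that*
$$\|dG_z\circ R_z-I\|\le\tfrac14 \tag{3.1}$$
*whenever $z=(x,y)$ satisfies $|G(z)|<\eta$ and $x$ lies outside a fixed null set. Furthermore, $\{|G|\le\eta\}$ is at a uniform positive distance from the frontier of $P\times X^+$.*

*Proof.* The last statement holds for small $\eta$, because $f$ sends the frontier of $X^+$ to a compact set disjoint from $\sigma$.

Consider a closed cell with model $(Q,p)$ and a point $(q,y)\in Q\times X^+$. We claim that there are $\rho,b>0$, depending only on $n$ and $(Q,p,q,y)$, such that the ball $B\subset Y$ of radius $\rho$ about $(h(q),y)$ is of one of two kinds:

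(i) $|G|\ge\rho$ on $B$, or

(ii) there is a smooth field $R_B$ on $B$, with $R_B$ and $\nabla R_B$ bounded by $b$, which satisfies (3.1) on $B$ for $x$ outside a null set.

If $p(q)\ne f(y)$, then (i) holds for small $\rho$ by the Lipschitz bounds.

If $p(q)=f(y)=v_d$, then $y=y_d$. We take $R_B=(0,-(df)^{-1})$, and $dG\circ R_B=I$ wherever $\Pi$ is differentiable. These two arguments also apply to points of $P-P_1$, which we count as a further model with $Q$ a point and $p=v_d$.

It remains to treat the case $p(q)=f(y)\neq v_d$. Let $e$ be the open cell containing $q$, and let $\tau$ be the open face $p(e)$ of $\sigma$. Then $dp(T_qe)=T\tau$, while transversality gives $T\tau+\operatorname{Im}(df_y)=E$. Hence there are linear maps $A:E\to T_qe$ and $A':E\to T_yX^+$, depending only on $(Q,p,q,y)$, such that
$$dp_q\circ A-df_y\circ A'=I. \tag{3.2}$$
Let $R_B$ be obtained from $(dh_q\circ A,A')$ by parallel transport along radial geodesics. Write $R_B^P$ for its $P$-component.

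For small $\rho$, the $\rho$-ball about $h(q)$ misses $\Pi^{-1}(v_d)$, and so lies in $P_1$. By the bi-Lipschitz bound, after decreasing $\rho$ it meets only images of closed cells that contain $e$. Almost every point of this ball is $x'=h(q')$, with $q'$ in the interior of a $d$-cell $c\supset e$ and $|q'-q|=O(\rho)$ in $c$. The implied constants here and below depend only on $n$ and $(Q,p,q,y)$.

The vectors $A(\xi)$, for $\xi\in E$, are tangent to $e$. We may therefore regard them as constant vector fields on every such $c$. The bound on the second derivative of $h|_c$ gives
$$R_B^P(x',\cdot)=d(h|_c)_{q'}\circ A+O(\rho).$$
As $\Pi$ is $L$-Lipschitz, and $\Pi\circ h|_c$ is one of finitely many smooth maps,
$$d\Pi_{x'}\circ R_B^P=d(\Pi\circ h|_c)_{q'}\circ A+O(\rho)=dp_q\circ A+O(\rho).$$
Together with (3.2), this gives $dG\circ R_B=I+O(\rho)$. The claim follows.

There are finitely many models, and each $Q\times X^+$ is compact. Thus finitely many choices of $(Q,p,q,y)$ suffice for the balls of radius $\rho/2$, taken over all cells, to cover $Y$. Consequently there are uniform $\rho_0,b_0>0$ such that on every $\rho_0$-ball in $Y$, either $|G|\ge\rho_0$ or there is a field as in (ii) with bound $b_0$.

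Choose a cover by $\rho_0$-balls with uniformly bounded multiplicity, and a subordinate partition of unity $\{\psi_B\}$ with uniformly bounded gradients. Put $R_B=0$ on balls of the first kind and $R=\sum\psi_BR_B$. Take $\eta\le\rho_0$. At a point where $|G|<\eta$, only balls of the second kind contribute. Since (3.1) is a convex condition on $R_z$, the lemma follows. ∎

We now mollify $\Pi$ by the Riemannian convolution of [GW]. Let $k_\epsilon$ be the rescalings of a fixed smooth radial probability density supported in the unit ball of $\mathbb R^d$. Put
$$\Pi_\epsilon(x)=\int_{T_xP}\Pi(\exp_xw)\,k_\epsilon(w)\,dw,\qquad G_\epsilon(x,y)=\Pi_\epsilon(x)-f(y).$$
For small $\epsilon$ the map $\Pi_\epsilon$ is smooth, takes values in the convex set $\sigma$, and satisfies $|\Pi_\epsilon-\Pi|\le L\epsilon$. Changing variables to $x'=\exp_xw$ shows that its derivatives are bounded in terms of $n$, $\epsilon$ and their order.

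**Lemma 3.3.** *There is a uniform $\epsilon_0\in(0,1)$, with $L\epsilon_0<\eta/8$, such that for all $0<\epsilon\le\epsilon_0$,*
$$\|dG_\epsilon\circ R-I\|\le\tfrac12\quad\text{on }\{|G|\le 7\eta/8\}. \tag{3.3}$$

*Proof.* Let $\xi\in T_xP$. Move $x$ in the direction $\xi$, and transport $w$ in parallel. Dominated convergence gives
$$(d\Pi_\epsilon)_x(\xi)=\int d\Pi_{\exp_xw}(J_w(1))\,k_\epsilon(w)\,dw,$$
where $J_w$ is the Jacobi field along $s\mapsto\exp_x(sw)$ with $J_w(0)=\xi$ and $J_w'(0)=0$. The vector $J_w(1)$ differs from the parallel transport of $\xi$ by $O(\epsilon^2|\xi|)$. Using the bounds on $R$ and $\nabla R$, we obtain
$$(dG_\epsilon\circ R)(x,y)=\int (dG\circ R)(\exp_xw,y)\,k_\epsilon(w)\,dw+O(\epsilon),$$
with a uniform implied constant. If $|G(x,y)|\le7\eta/8$ and $L\epsilon<\eta/8$, then the integrand satisfies (3.1) for almost every $w$. ∎

Put $G'=G_{\epsilon_0}$ and
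$$Z'=(G')^{-1}(0),\qquad U=\{|G|\le 3\eta/8\}.$$
Then $Z'\subset P\times X$. We give $Z'$ the induced metric, and write $\operatorname{pr}:Z'\to P$ for the projection.

**Proposition 3.4.**

1. *$Z'$ is a complete smooth $d$-manifold of uniformly bounded geometry. For a compact $B\subset P$, the volume of $\operatorname{pr}^{-1}(B)$ is at most a uniform constant times the volume of the $1$-neighborhood of $B$.*
2. *$TZ'$ is stably isomorphic to $\operatorname{pr}^*TP$.*
3. *The inclusions $Z\to U$ and $Z'\to U$ are homotopy equivalences.*
4. *Suppose that $(t_1-1,t_2+1)\times M\subset P$ is an isometric product on which $\Pi$ does not depend on $t$. Then $Z'$ is an isometric product over $(t_1,t_2)\times M$. For $t\in(t_1,t_2)$, statement 3 also holds for the parts of $Z$, $Z'$ and $U$ over $\{t\}\times M$.*
5. *If moreover $\Pi=v_d$ on this region, then over $(t_1,t_2)\times M$ both $Z$ and $Z'$ equal $(t_1,t_2)\times M\times\{y_d\}$. The isomorphism in 2 can be taken to be the obvious one over such regions.*

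*Proof.* On $Z'$ we have $|G|<\eta/8$. By (3.3), $dG'$ has a right inverse of uniformly bounded norm there. The second derivatives of $G'$ are uniformly bounded, since $\epsilon_0$ is uniform.

By the implicit function theorem, in a ball of uniform radius about any of its points, $Z'$ is a single graph over its tangent space with uniform $C^2$ bounds. Hence its second fundamental form, and so its curvature, is uniformly bounded. The volumes of small balls are uniformly bounded above and below. Now [CGT] bounds the injectivity radius, and covering $B\times X$ by small balls bounds the volume. Completeness holds because $Z'$ is closed in $P\times X$. This proves 1.

The derivative of $G'$ gives an exact sequence
$$0\to TZ'\to (TP\oplus TX)|_{Z'}\to Z'\times E\to0.$$
Since $X$ is stably parallelizable, 2 follows.

For 3, put $U(a)=\{|G|\le a\}$ and $U'(a)=\{|G'|\le a\}$, where $0<a\le3\eta/4$. Both sets lie in the region where (3.3) holds. Consider the locally Lipschitz vector field $z\mapsto-R_zG(z)$. Let $z(s)$ be an integral curve starting in $U(a)$, and put $\gamma(s)=G(z(s))$. As long as $|\gamma|\le7\eta/8$, inequality (3.3) gives
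$$\Big|G_\epsilon(z(s_2))-G_\epsilon(z(s_1))+\int_{s_1}^{s_2}\gamma\Big|\le\frac12\int_{s_1}^{s_2}|\gamma|.$$
Letting $\epsilon\to0$, we find that $|\gamma'+\gamma|\le\frac12|\gamma|$ almost everywhere. Hence $|\gamma(s)|\le e^{-s/2}|\gamma(0)|$.

Thus the flow exists for all positive time, preserves $U(a)$ and fixes $Z$. Its speed is $O(e^{-s/2})$, so it converges uniformly as $s\to\infty$. Therefore $Z$ is a strong deformation retract of $U(a)$. In the same way, the flow of $-RG'$ shows that $Z'$ is a strong deformation retract of $U'(a)$.

Since $|G-G'|<\eta/8$, there are inclusions
$$U(\eta/8)\subset U'(\eta/4)\subset U(3\eta/8)\subset U'(\eta/2).$$
Each composite of two consecutive inclusions is a homotopy equivalence. Hence all three inclusions are homotopy equivalences, and 3 follows.

In the situation of 4, the maps $\Pi_\epsilon$ with $\epsilon\le\epsilon_0$ do not depend on $t\in(t_1,t_2)$. This gives the product structure. It also shows that (3.3) remains true there if we delete the $\partial_t$-component of $R$. The resulting flows preserve each slice, so the proof of 3 applies to the slices.

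In the situation of 5, we have $\Pi_\epsilon=v_d$, and the equation reduces to $y=y_d$. Split the exact sequence above by $(0,-(df_{y_d})^{-1})$ over these regions. The isomorphism in 2 is then the identity plus a constant automorphism of a trivial bundle. We remove this automorphism by changing the stable trivialization of $TX$ by a constant matrix. ∎

## 4. Manifolds with cylindrical ends : the folding maps

In this section we construct admissible maps in two situations and identify the homotopy type of $Z$. Recall that the barycentric subdivision of a polyhedral complex of dimension at most $d$ has a canonical folding. It sends the barycenter of a $k$-cell to $v_k$.

**The cylinder.** Let $(M,g')$ be a closed connected $n$-manifold with a regular metric, and let $P=\mathbb R\times M$. Triangulate $M$ by Theorem 1.3. Let $K'$ be the barycentric subdivision, with its canonical folding $\pi$, whose image misses $v_d$. Identifying $|K'|$ with $M$, put
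$$\Pi(t,x)=\begin{cases}v_d& t\le0,\\ (1-t)v_d+t\,\pi(x)&0\le t\le1,\\ \pi(x)&t\ge1.\end{cases} \tag{4.1}$$
This map is admissible. We take $P_1=[0,\infty)\times M$, divided into the prisms $[j,j+1]\times\Delta$ with $\Delta\in K'$.

Let $\widehat K$ be the cone on $K'$, and extend $\pi$ by sending the cone point to $v_d$. Let $a\in H(\widehat K)$ be the unique point over the cone point. The part of $Z$ over $0<t\le1$ is $H(\widehat K)-\{a\}$. The part over $t\ge1$ is $[1,\infty)\times H(K')$. The part over $t\le0$ is $(-\infty,0]\times M$.

**The filling.** Let $P=W_0\cup((-\infty,0]\times M)$, with the metric of Lemma 1.1. Cut $P$ at $t=-10$ and double the compact part. This gives a closed manifold with a regular metric, which we triangulate by $h:|K|\to{}$(the double), using Theorem 1.3.

Choose $t_0\in(-5,-4)$ so that the slice $\{t=t_0\}$ of the first copy contains no vertex. Call a vertex *positive* if it lies on the same side of this slice as the first copy of $W_0$, and *negative* otherwise. Let $u:|K|\to[0,1]$ be the sum of the barycentric coordinates of the positive vertices. A simplex with vertices of both signs is a join $\tau^-*\tau^+$. It is swept out by the segments
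$$(1-u)\,q^-+u\,q^+,\qquad q^\pm\in\tau^\pm,\quad 0\le u\le1. \tag{4.2}$$

The set $\{u\ge\frac12\}$ is a polyhedral complex. Let $K_1$ be its barycentric subdivision, with canonical folding $\pi$, and let $L_1\subset K_1$ be the subcomplex $\{u=\frac12\}$. As $L_1$ has dimension $n$, its image misses $v_d$. Identify $\{\frac14\le u\le\frac12\}$ with $|L_1|\times[0,1]$ by sending $(\frac12(q^-+q^+),s)$ to the point (4.2) with $u=\frac12-\frac s4$.

The set $P_1=h(\{u\ge\frac14\})$ lies in the part $t>-6$ of the first copy, so we may regard it as a subset of $P$. Define
$$\Pi=\begin{cases}\pi&\text{on }|K_1|,\\ (q,s)\mapsto(1-s)\pi(q)+sv_d&\text{on }|L_1|\times[0,1],\\ v_d&\text{outside }P_1.\end{cases} \tag{4.3}$$
The subdivision of each simplex of $K$, and the parametrizations of its new cells, depend only on the signs of its vertices. So they come from a finite list. By Theorem 1.3 and its consequence (a), $\Pi$ is admissible.

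By consequence (b), $t$ is affine along each segment (4.2), and it increases from a value below $t_0$ to a value above $t_0$. Thus each segment meets $\{t=t_0\}$ exactly once, at a parameter depending continuously on $(q^-,q^+)$. Sliding along the segments gives a homeomorphism of $P$ which is the identity for $t\le-6$ and carries $h(\{u=\frac14\})$ to $\{t=t_0\}$. In particular $|L_1|$ is homeomorphic to $M$, and the closure of $P-P_1$ is a half-infinite cylinder on $M$.

Let $\widehat K$ be obtained from $K_1$ by coning off each component of $L_1$. Extend $\pi$ by sending the cone points to $v_d$, and let $a_i\in H(\widehat K)$ be the points over them. Then $Z$ is the union of $H(\widehat K)-\{a_i\}$ and the closure of $P-P_1$.

**Lemma 4.1.** *In both situations, the slice $M=\{t\}\times M\times\{y_d\}$, for $t\le-6$, is incompressible in $Z$. If $M$ is aspherical, so is $Z$. In the first situation, each slice of $Z$ with $t\ge1$ is aspherical and incompressible in $Z$.*

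*Proof.* Since $f$ is a diffeomorphism near $y_d$, the projection $Z\to P$ is a homeomorphism over a neighborhood of the half-infinite cylinder on which $\Pi=v_d$. For the same reason, each $a_i$ has a basis of neighborhoods in $H(\widehat K)$ which are cones on the corresponding component $M_i$ of $M$.

Removing the cylindrical ends, we obtain a homotopy equivalence
$$Z\simeq H(\widehat K)-\{a_i\},$$
under which $M_i$ corresponds to a punctured cone neighborhood of $a_i$.

After subdivision, $a_i$ is a vertex of the piecewise Euclidean structure. The punctured metric balls about $a_i$ and the punctured cones on $M_i$ can be nested alternately. Hence they are homotopy equivalent, compatibly with their inclusions. So the link of $a_i$ is homotopy equivalent to $M_i$, and Lemma 2.2 gives the first two statements.

In the first situation, a slice with $t\ge1$ is $H(K')$. By Theorem 2.1 it is aspherical and incompressible in $H(\widehat K)$. It is therefore also incompressible in $H(\widehat K)-\{a\}$. ∎

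## 5. Proofs of Theorems 0.1–0.2 and Corollaries 0.3–0.4

**Proof of Theorem 0.1 :** We may assume that $M$ is connected. Let $g'$ be a regularization of its metric $g$, and apply Proposition 3.4 to the map (4.1). Let $W'$ be the part of $Z'$ over $[-8,4]\times M$, and let $N$ be its slice at $t=4$.

By parts 4 and 5 of the proposition, $Z'$ is $W'$ with isometric half-infinite cylinders attached. The manifold $W'$ has product collars of width $1$, and its boundary is $(M,g')\sqcup N$. By part 1, it has uniformly bounded geometry, and its volume is at most a uniform constant times $\operatorname{vol}(M,g)$.

By parts 3 and 4, the inclusions into $U$ give a homotopy equivalence $W'\simeq Z$ which is compatible with the slices at both ends. Lemma 4.1 now shows that $N$ is aspherical, that $M$ and $N$ are incompressible, and that $W'$ is aspherical if $M$ is.

The projection $W'\to P\to M$ is a uniformly Lipschitz retraction. By parts 2 and 5, it is covered by the required stable isomorphism.

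Finally, attach to $W'$ along $(M,g')$ the piece $[-1,2]\times M$ of the cylinder of Lemma 1.2. This changes the boundary metric back to $g$ and does not change the topology. All bounds remain uniform. The result is $W$. ∎

**Proof of Theorem 0.2 :** Apply Proposition 3.4 to the map (4.3), and let $W'$ be the part of $Z'$ over the complement of $\{t<-9\}$. Over $t<-7$, the manifold $Z'$ is the isometric cylinder on $(M,g')$.

The collar of $W_0$ gives $\operatorname{vol}(M)\le\operatorname{vol}(W_0)$. Hence $W'$ has uniformly bounded geometry, and its volume is at most a uniform constant times $\operatorname{vol}(W_0)$. Statement 2 follows from part 3 of Proposition 3.4 and Lemma 4.1.

Let $r$ be the projection to $P$, followed by the collapse of $(-\infty,0]\times M$ onto $\partial W_0$. It is uniformly Lipschitz, and parts 2 and 5 of the proposition give the stable isomorphism. We restore the boundary metric by Lemma 1.2, as before. ∎

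**Proof of Corollary 0.3 :** By rescaling, both theorems and the conjecture apply to manifolds of $C_0$-bounded geometry, with constants depending also on $C_0$.

Suppose that $\mathrm G_n$ holds for aspherical manifolds, and let $M$ be null-cobordant. Take $W$ and $N$ from Theorem 0.1. If $M$ is oriented, then so is $W$, by statement 4. The manifold $N$ is aspherical and null-cobordant, has uniformly bounded geometry, and has volume $O(\operatorname{vol}(M))$. Glue a filling of $N$ given by the hypothesis to $W$, along the product collars. This is a filling of $M$ as required by $\mathrm G_n$.

Conversely, if $\mathrm G_n$ holds and $M$ is aspherical, then Theorem 0.2 turns a filling of linear volume into an aspherical one with incompressible boundary. It preserves orientability, by statement 3. Thus the three statements are equivalent. ∎

**Proof of Corollary 0.4 :** By the theorem of Manin and Weinberger [CDMW, Appendix], the manifold is diffeomorphic to the boundary of a manifold $W_0$ of bounded geometry and volume $O(V^{1+\epsilon})$. The filling $W_0$ is oriented in the oriented case. Apply Theorem 0.2 to $W_0$ and rescale by a uniform constant. ∎

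## References

[BDG] Boissonnat J.-D., Dyer R. and Ghosh A. 2018. Delaunay triangulation of manifolds. *Found. Comput. Math.* **18**, p. 399-431

[BH] Bridson M. and Haefliger A. 1999. Metric spaces of non-positive curvature. Springer-Verlag. Berlin

[CDMW] Chambers G., Dotterrer D., Manin F. and Weinberger S. 2018. Quantitative null-cobordism, with an appendix by F. Manin and S. Weinberger. *J. Amer. Math. Soc.* **31**, p. 1165-1203

[CD] Charney R. and Davis M. 1995. Strict hyperbolization. *Topology* **34**, p. 329-350

[CFG] Cheeger J., Fukaya K. and Gromov M. 1992. Nilpotent structures and invariant metrics on collapsed manifolds. *J. Amer. Math. Soc.* **5**, p. 327-372

[CGT] Cheeger J., Gromov M. and Taylor M. 1982. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. *J. Diff. Geom.* **17**, p. 15-53

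[Cl] Clarke F. 1976. On the inverse function theorem. *Pacific J. Math.* **64**, p. 97-102

[DJ] Davis M. and Januszkiewicz T. 1991. Hyperbolization of polyhedra. *J. Diff. Geom.* **34**, p. 347-388

[DJW] Davis M., Januszkiewicz T. and Weinberger S. 2001. Relative hyperbolization and aspherical bordisms: an addendum to "Hyperbolization of polyhedra". *J. Diff. Geom.* **58**, p. 535-541

[DVW] Dyer R., Vegter G. and Wintraecken M. 2015. Riemannian simplices and triangulations. *Geom. Dedicata* **179**, p. 91-138

[GW] Greene R. and Wu H. 1973. On the subharmonicity and plurisubharmonicity of geodesically convex functions. *Indiana Univ. Math. J.* **22**, p. 641-653

[G1] Gromov M. 1987. Hyperbolic groups. *Essays in group theory*. Springer-Verlag, p. 75-263

[G2] Gromov M. 1999. Quantitative homotopy theory. *Prospects in mathematics*. Amer. Math. Soc., p. 45-49

[GS] Grove K. and Shiohama K. 1977. A generalized sphere theorem. *Ann. of Math.* **106**, p. 201-211

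[L] Lim G. 2026. Quantitative asphericalization and Gromov's linear bordism problem. arXiv:2609.25116

[LW] Lim G. and Weinberger S. 2024. Bounds on Cheeger-Gromov invariants and simplicial complexity of triangulated manifolds. *J. Reine Angew. Math.*

[O] Ontaneda P. 2020. Riemannian hyperbolization. *Publ. Math. IHÉS* **131**, p. 1-72

[W] Whitehead J.H.C. 1961. Manifolds with transverse fields in euclidean space. *Ann. of Math.* **73**, p. 154-212
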